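# Fatou's conjecture for quasiperiodically forced quadratic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider skew products $(\theta,z)\mapsto(\theta+\alpha,z^2+c(\theta))$ over a rotation of a torus. The forcing functions $c$ for which all Julia sets are connected form an analogue of the Mandelbrot set. We prove that for a residual set of frequencies $\alpha$ every interior point of this set is hyperbolic, in each of the classes $\mathcal C^r$ $(r\in\mathbb N)$, $\mathcal C^\infty$ and $\mathcal C^\omega$. For continuous or Hölder forcing the same holds for every irrational frequency. For the finite-dimensional families of polynomial skew products of $\mathbb C^2$ over a rotation it holds for almost every frequency. No unproved hypothesis on the unforced family, which corresponds to $\alpha=0$, is used.

The main step is to conjugate a stable, non-hyperbolic system to an unforced polynomial whose Julia set carries a line field that is invariant up to a constant rotation. We show that the angles for which this can happen form a meagre set of measure zero.

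## 1 Introduction

Fatou's conjecture for the quadratic family $p_a(z)=z^2+a$ asserts that every parameter in the interior of the Mandelbrot set $M$ is hyperbolic. By the work of Mañé, Sad and Sullivan [MSS], it amounts to the absence of invariant line fields on quadratic Julia sets. Its real version is a theorem [GS, Ly], while the complex one is open; see [Du] for a recent account.

The same problem arises when the parameter is driven by an external quasiperiodic process. Let $\Theta=\mathbb R^k/\mathbb Z^k$, $\alpha\in\Theta$ and $c\in\mathcal C(\Theta,\mathbb C)$, and consider

$$f:\Theta\times\mathbb C\to\Theta\times\mathbb C,\qquad f(\theta,z)=(\theta+\alpha,\ z^2+c(\theta)). \tag{1.1}$$

The *fibred Mandelbrot set* $\mathcal M_\alpha$ consists of those $c$ for which all critical points $(\theta,0)$ have bounded orbits. Given a space $E$ of forcing functions, Fatou's conjecture takes the form

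$$\text{every interior point of }\mathcal M_\alpha\cap E\text{ in }E\text{ is hyperbolic.} \tag{F}$$

For $\alpha=0$ and any of the spaces below, (F) is equivalent to the classical conjecture. We prove (F) in the following cases.

- $E$ is $\mathcal C^r$ with $r\in\mathbb N\cup\{\infty\}$, or a space of analytic functions, and $\alpha$ lies in a residual subset of $\Theta$ (Theorem 5.1).
- $E=\mathcal C^r$ with $0\le r<1$ and $\alpha$ is any irrational frequency, or $r<k$ and $\alpha$ lies in a set of full measure (Theorem 6.1).
- $k=1$, $E$ is the space of polynomials of degree at most $N\geq1$ in $e^{2\pi i\theta}$, and $\alpha$ lies in a residual set of full measure (Theorem 7.1).

The theory of fibred polynomials was developed by Sester [Se] and, for skew products of $\mathbb C^2$, by Jonsson [Jo]. Sester characterised hyperbolicity and described the counterpart of the main cardioid. Florido and Fagella [FF] studied the hyperbolic parameters with an attracting invariant curve by quasiconformal surgery. Ponce [Po] and Domínguez [Do] found attracting objects in the family (1.1) that have no unforced counterpart. For polynomial skew products, Astorg and Bianchi [AB] showed that a stable family is hyperbolic as soon as one of its members is. Stability under periodic perturbations, and its relation to Beltrami differentials that are invariant under an iterate, is studied by Makienko and Cabrera [MC]. We know of no earlier result that excludes non-hyperbolic interior components of $\mathcal M_\alpha$ for smooth or analytic forcing.

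For rough forcing, one can perturb the map independently at all points of a long orbit segment, and this leads to a short proof of (F). Smooth or analytic perturbations do not offer such freedom. We use instead that the translates of $c$ are themselves small perturbations of $c$. This makes all fibres of a stable system quasiconformally equivalent, and allows us to remove the forcing by a change of variables. What is left of the forcing is a line field which the dynamics rotates by an angle determined by $\alpha$. We cannot exclude such a field for any single angle, but fields for too many angles would force the critical orbit to be contracting.

Section 2 contains the basic facts about Julia sets and hyperbolicity. The result on line fields is proved in Section 3, and the change of variables is constructed in Section 4. The two are combined in Section 5 to treat generic frequencies. Section 6 deals with low regularity and Section 7 with polynomial skew products.

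## 2 Julia sets, Böttcher maps and hyperbolicity

We write $f^n(\theta,z)=(\theta+n\alpha,f^n_\theta(z))$ and

$$z_n(\theta)=f^n_\theta(0),\qquad D_{l,n}(\theta)=\prod_{j=l}^{n-1}2z_j(\theta)\quad(0\le l\le n).$$

The *filled Julia set* $K_\theta$ consists of the points $z$ for which $(f^n_\theta(z))_n$ is bounded, and $J_\theta=\partial K_\theta$. For a constant function $c\equiv a$ we write $K_a$ and $J_a$.

If $c\in\mathcal M_\alpha$, then $s=\sup_{n,\theta}|z_n(\theta)|$ is finite, since there is a uniform escape radius. As $c=z_1$, we get $s^2\le2s$, so $s\le 2$. It follows that

$$K_\theta=\{z:\ |f^n_\theta(z)|\le2\ \text{ for all }n\ge0\}, \tag{2.1}$$

and that the condition $c\in\mathcal M_\alpha$ is closed in $(\alpha,c)$.

Let $\Delta=\{|u|>1\}$. For $c\in\mathcal M_\alpha$ there are conformal isomorphisms $\psi_\theta:\Delta\to\mathbb C\setminus K_\theta$, the *Böttcher maps*, such that

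$$\psi_\theta(u)=u+O(1/u),\qquad f_\theta(\psi_\theta(u))=\psi_{\theta+\alpha}(u^2); \tag{2.2}$$

see [Se, Jo]. Univalent maps with this normalisation form a compact family and satisfy $|\psi(u)|\le2|u|$. Near infinity, $\psi_\theta^{-1}$ is the limit of $(f^n_\theta)^{1/2^n}$, uniformly in all parameters. Hence $\psi_\theta$ depends continuously on $(\alpha,c,\theta)$. It also depends holomorphically on $t$ along any *holomorphic family*, by which we mean a holomorphic map $t\mapsto c_t\in\mathcal M_\alpha$ on the unit disc $\mathbb D$. Any two points of a convex open set $U\subseteq E$ with $U\subseteq\mathcal M_\alpha$ belong to a common holomorphic family.

We use three standard facts about quasiconformal maps [AIM]. In the first two, $\mu\in L^\infty(\mathbb C)$ vanishes outside $\{|z|\le2\}$.

**(Q1)** The Cauchy transform $w_\mu(z)=\frac1\pi\int\frac{\mu(\xi)}{z-\xi}\,dA(\xi)$ is continuous and belongs to $W^{1,2}_{\rm loc}$. It satisfies $\bar\partial w_\mu=\mu$, $|w_\mu|\le4\|\mu\|_\infty$ and $w_\mu(z)=O(1/z)$.

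**(Q2)** If $\|\mu\|_\infty<1$, there is a unique quasiconformal map $h^\mu(z)=z+O(1/z)$ with Beltrami coefficient $\mu$. It depends holomorphically on $\mu$, and $\partial_th^{t\mu}|_{t=0}=w_\mu$. The maps $h^\mu$ of dilatation at most $\kappa$ form a compact family.

**(Q3)** (Słodkowski) A holomorphic motion over $\mathbb D$ of a subset of $\mathbb C$ extends to a holomorphic motion of $\mathbb C$. Its time-$t$ map is $\kappa_t$-quasiconformal, where $\kappa_t=\frac{1+|t|}{1-|t|}$.

**Definition 2.1.** A pair $(\alpha,c)$ with $c\in\mathcal M_\alpha$ is *hyperbolic* if there are $C>0$ and $\lambda\in(0,1)$ such that

$$|D_{l,n}(\theta)|\le C\lambda^{n-l}\qquad\text{for all }\theta\in\Theta,\ 0\le l\le n. \tag{2.3}$$

For constant $c$, this means that $p_c$ has an attracting cycle. In general, Lemma 2.3 shows that the critical orbits keep a definite distance from the Julia sets. This is Sester's criterion [Se] for uniform expansion on the Julia sets.

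**Lemma 2.2.** *Let $c\in\mathcal M_\alpha$ and $s>0$. If the sums $S_n=\sum_{l=1}^n|D_{l,n}(\theta)|^s$ are bounded uniformly in $n$ and $\theta$, then $(\alpha,c)$ is hyperbolic.*

*Proof.* Let $R>1$ be a bound. For $n\ge1$ we have $S_n\ge1$ and $S_{n+1}=1+|2z_n|^sS_n$. Thus $|2z_n|^s\le(1-1/R)S_{n+1}/S_n$. Multiplying gives $|D_{l,n}|^s\le R(1-1/R)^{n-l}$ for $l\ge1$. Finally, $D_{0,n}=0$ for $n\ge1$. ∎

**Lemma 2.3.** *The hyperbolic pairs form an open subset of $\Theta\times\mathcal C(\Theta,\mathbb C)$, on which the constants in (2.3) are locally uniform. For each such pair there is $\delta>0$ such that $K_{\theta+n\alpha}$ contains the disc of radius $\delta$ around $z_n(\theta)$, for all $\theta$ and $n\geq0$.*

*Proof.* Let $y_n(\theta)=z_n(\theta-n\alpha)$ and $P_\theta=\{y_n(\theta):n\ge0\}$. Choose $N$ such that $|(f^N_\theta)'|\le1/8$ on $P_\theta$ for all $\theta$. Then choose $\delta$ such that $|(f^N_\theta)'|\le1/4$ on the $\delta$-neighbourhood $V_\theta$ of $P_\theta$.

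The functions $y_n$ are equicontinuous. Indeed, let $\varepsilon<\delta$. For small $\tau$ and all $\theta$ we have $|f^N_{\theta+\tau}-f^N_\theta|\le\varepsilon/2$ on $\{|z|\le2\}$, and $|y_n(\theta+\tau)-y_n(\theta)|\le\varepsilon$ for $n<N$. Since $y_{n+N}(\theta+N\alpha)=f^N_\theta(y_n(\theta))$, the last inequality extends to all $n$ by induction. Hence $P_\theta$ is uniformly continuous in $\theta$ for the Hausdorff distance.

Now $f^N_\theta$ maps $V_\theta$ into the $\delta/4$-neighbourhood of $P_{\theta+N\alpha}$. So the map $\tilde f$ of any sufficiently close pair $(\tilde\alpha,\tilde c)$ satisfies

$$\tilde f^N_\theta(V_\theta)\subseteq V_{\theta+N\tilde\alpha},\qquad |(\tilde f^N_\theta)'|\le1/2\ \text{ on }V_\theta .$$

Since $0\in V_\theta$, all claims follow. ∎

Part (c) of the next lemma is an analogue of the result of [AB] mentioned above.

**Lemma 2.4.** *Let $(c_t)$ be a holomorphic family in $\mathcal M_\alpha$, and mark the associated objects by an index $t$.*

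*(a) The map $\psi_{t,\theta}\circ\psi_{0,\theta}^{-1}$ extends to a $\kappa_t$-quasiconformal homeomorphism of $\mathbb C$.*

*(b) The distance $d_t$ from $z_{t,n}(\theta)$ to $\mathbb C\setminus K_{t,\theta+n\alpha}$ satisfies $d_t\ge7(d_0/7)^{\kappa_t}$.*

*(c) If one member of the family is hyperbolic, then all are.*

*Proof.* Part (a) is (Q3).

For (b), let $1<|u|<2$. The function $g(t)=\psi_{t,\theta+n\alpha}(u)-z_{t,n}(\theta)$ is holomorphic, has no zeros and is bounded by $6$. Apply Harnack's inequality to $\log(7/|g|)$, and take the infimum of $|g(t)|$ over $u$.

For (c), we may assume that $c_0$ is hyperbolic. Fix $\rho<1$. By Lemma 2.3 and (b), there is $\delta_\rho>0$ such that for $|t|\le\rho$ the disc of radius $\delta_\rho$ around any point $z_{t,l}(\theta)$ lies in the filled Julia set. By (2.1) and Cauchy's estimate, $|D_{t,l,n}(\theta)|\le2/\delta_\rho$ for $|t|\le\rho$. On a small disc around $t=0$, (2.3) holds with uniform constants. Hadamard's three circles theorem now gives (2.3) for every $|t|<\rho$. ∎

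## 3 Twisted line fields

This section concerns unforced polynomials only. We call $a\in M$ *thin* if $K_a$ has empty interior. If $a\in\operatorname{int}M$, then $p_a$ has no indifferent cycle. By Sullivan's theorem [Su2], such a parameter is therefore either hyperbolic or thin.

Let $a$ be thin and $p=p_a$. The pullback of a Beltrami differential is given by $p^*\mu(z)=\mu(p(z))\,\bar z/z$.

**Definition 3.1.** For $\eta\in\mathbb S^1$, let

$$B_\eta(a)=\{\mu\in L^\infty(J_a):\ p^*\mu=\eta\mu\},\qquad \Sigma(a)=\{\eta\in\mathbb S^1:\ B_\eta(a)\neq\{0\}\}.$$

Invariant line fields correspond to $\eta=1$. The following lemma is a twisted form of Sullivan's infinitesimal rigidity argument [Su2]; compare also [Ma]. Up to normalisation, the polynomials $Q_n$ are partial sums of a series that is familiar from the theory of the Ruelle operator [LSY].

**Lemma 3.2.** *If $0\ne\mu\in B_\eta(a)$, then $w_\mu(a)\ne0$, and the polynomials $Q_n(\eta)=\sum_{l=1}^nD_{l,n}\,\eta^{n-l}$ satisfy*

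$$|Q_n(\eta)|\le\frac{4\|\mu\|_\infty}{|w_\mu(a)|}\qquad\text{for all }n\ge1. \tag{3.1}$$

*In particular, $\dim B_\eta(a)\le1$.*

*Proof.* Let $w=w_\mu$. Away from $0$ we have $\bar\partial(w\circ p)=2\bar z\,(\mu\circ p)=2\eta z\mu$. Hence the continuous function $w(p(z))-2\eta z\,w(z)$ is entire. It is bounded by (Q1), so it equals its value at $0$:

$$w(p(z))=w(a)+2\eta z\,w(z). \tag{3.2}$$

Suppose that $w(a)=0$. At a repelling point $z$ of period $n$ we get $w(z)=\eta^n(p^n)'(z)\,w(z)$, so $w(z)=0$. Thus $w$ vanishes on $J_a$. The derivatives of a Sobolev function vanish almost everywhere on its zero set, so $\mu=0$, a contradiction.

The linear functional $\mu\mapsto w_\mu(a)$ is therefore injective on $B_\eta(a)$. Finally, $Q_1=1$ and $Q_{n+1}=1+2\eta z_nQ_n$. So (3.2) gives $w(z_n)=w(a)\,Q_n(\eta)$, and (3.1) follows from (Q1). ∎

**Theorem 3.3.** *If $a$ is thin, then $\Sigma(a)$ is meagre and has Lebesgue measure zero.*

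This resembles the fact that the $L^\infty$-eigenvalues of a conservative ergodic transformation form a null set [Aa], and the proof uses the same group structure. Here we cannot assume conservativity, and (3.1) takes its place.

*Proof.* *Step 1: There are only countably many supports.*

Let $0\ne\mu\in B_\eta(a)$ and $A=\{\mu\ne0\}$, with sets taken modulo null sets. Since $|\mu|\circ p=|\mu|$, the product $|\mu|\mu$ lies in $B_\eta(a)$. By Lemma 3.2, $|\mu|$ is constant on $A$.

If $A'$ is the corresponding set for another eigenvalue, then $1_{A'}\mu\in B_\eta(a)$. Hence $A$ is either disjoint from $A'$ or contained in it. By symmetry, the two sets are disjoint or equal. As they have positive area, only countably many sets $A$ occur.

For each of them, let $\mathcal S_A$ be the set of all $\mu\in\bigcup_\eta B_\eta(a)$ with $|\mu|=1_A$, and let $\pi:\mathcal S_A\to\mathbb S^1$ assign the eigenvalue. Preimages of null sets under $p$ are null. By passing to almost everywhere convergent subsequences, we see that $\mathcal S_A$ is closed in $L^2$, and that $\pi$ and $\mu\mapsto w_\mu(a)$ are continuous on it. Moreover, for $\mu_0,\mu_1,\mu_2\in\mathcal S_A$ we have

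$$\mu_0\mu_1\bar\mu_2\in\mathcal S_A,\qquad \pi(\mu_0\mu_1\bar\mu_2)=\pi(\mu_0)\,\pi(\mu_1)/\pi(\mu_2). \tag{3.3}$$

*Step 2: If the theorem fails, then eigenvectors can be continued to all nearby eigenvalues.*

Call a subset of $\mathbb S^1$ *large* if it is not both meagre and null. If $\Sigma(a)$ is large, then so is $\pi(\mathcal S_A)$ for some $A$. Given $\varepsilon>0$, cover $\mathcal S_A$ by countably many closed subsets of $L^2$-diameter at most $\varepsilon$. One of them has a large image $X$.

The set $X$ is analytic, so it is measurable and has the Baire property. By the theorems of Steinhaus and Pettis (see [Ke]), $XX^{-1}$ contains a neighbourhood $W_\varepsilon$ of $1$. Hence (3.3) yields the following: for every $\mu_0\in\mathcal S_A$ and $\eta\in\pi(\mu_0)W_\varepsilon$ there is $\mu\in\mathcal S_A$ with

$$\pi(\mu)=\eta,\qquad\|\mu-\mu_0\|_2\le\varepsilon .$$

Since $W_\varepsilon$ generates $\mathbb S^1$, it also follows that $\pi(\mathcal S_A)=\mathbb S^1$.

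*Step 3: The critical orbit is contracting.*

Let $\eta_0\in\mathbb S^1$, and choose $\mu_0\in\mathcal S_A$ with $\pi(\mu_0)=\eta_0$. For small $\varepsilon$, the fields $\mu$ from Step 2 satisfy $|w_\mu(a)|\ge|w_{\mu_0}(a)|/2>0$. By (3.1), the $Q_n$ are uniformly bounded near $\eta_0$. By compactness, they are uniformly bounded on $\mathbb S^1$.

Parseval's identity now bounds $\sum_{l=1}^n|D_{l,n}|^2$ uniformly in $n$. By Lemmas 2.2 and 2.3, $K_a$ contains a disc. This contradicts the thinness of $a$. ∎

**Lemma 3.4.** *(a) If $a$ is thin and $1\in\Sigma(a)$, then $a\in\operatorname{int}M$.*

*(b) The union $\Sigma^*$ of the sets $\Sigma(a)$ over all thin $a\in\operatorname{int}M$ is meagre and null.*

*Proof.* Part (a) is due to [MSS]. If $0\ne\mu\in B_1(a)$, then for small $t$ the map $h^{t\mu}$ conjugates $p_a$ to $p_{a(t)}$, where $a(t)=h^{t\mu}(a)\in M$. We have $a'(0)=w_\mu(a)\ne0$, so $a\in\operatorname{int}M$.

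For (b), let $a$ be thin and let $b$ lie in a disc around $a$ that is contained in $M$. By Lemma 2.4(a), $\psi_b\circ\psi_a^{-1}$ extends to a quasiconformal map $h$. Thus $b$ is thin, and $h\circ p_a=p_b\circ h$ holds on a dense set and hence everywhere.

Push-forward by $h$ intertwines the actions of $p_a^*$ and $p_b^*$ on Beltrami coefficients. It sends the coefficient $\nu$ of $h$, which is fixed by $p_a^*$, to $0$. Its derivative at $\nu$ is the complex-linear isomorphism

$$\mu\mapsto\Big(\frac{\mu}{1-|\nu|^2}\cdot\frac{\partial h}{\overline{\partial h}}\Big)\circ h^{-1},$$

which therefore maps $B_\eta(a)$ onto $B_\eta(b)$. So $\Sigma$ is locally constant, and $\Sigma^*$ is a countable union of sets to which Theorem 3.3 applies. ∎

For $m\in\mathbb Z^k\setminus\{0\}$, the map $\alpha\mapsto e^{2\pi i\langle m,\alpha\rangle}$ is open and preserves Haar measure. Consequently

$$\mathcal A=\{\alpha\in\Theta:\ e^{2\pi i\langle m,\alpha\rangle}\notin\Sigma^*\ \text{ for all }m\in\mathbb Z^k\setminus\{0\}\} \tag{3.4}$$

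is residual and has full measure.

## 4 The existence of unforced models

**Definition 4.1.** Let $c\in\mathcal M_\alpha$. A thin parameter $a$ is a *$\kappa$-model* of $(\alpha,c)$ if for every $\theta$ the map $\psi_\theta\circ\psi_a^{-1}$ extends to a $\kappa$-quasiconformal homeomorphism $h_\theta$ of $\mathbb C$. It is a *model* if this holds for some $\kappa$.

As $\mathbb C\setminus K_a$ is dense, the extension is unique, and (2.2) gives $f_\theta\circ h_\theta=h_{\theta+\alpha}\circ p_a$. The Beltrami coefficient $\mu_\theta$ of $h_\theta$ vanishes outside $J_a$. Comparing Beltrami coefficients and critical values, we obtain

$$h_\theta=h^{\mu_\theta},\qquad\mu_\theta=p_a^*\mu_{\theta+\alpha},\qquad c(\theta)=h_{\theta+\alpha}(a). \tag{4.1}$$

By Lemma 2.4(a), a model of one member of a holomorphic family is a model of all members.

**Lemma 4.2.** *If $\alpha\in\mathcal A$ and $c\in\mathcal M_\alpha$ is not constant, then $(\alpha,c)$ has no model in $\operatorname{int}M$.*

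*Proof.* Suppose that $a\in\operatorname{int}M$ is a model. By the compactness in (Q2) and the continuity of $\psi_\theta$, the map $(\theta,z)\mapsto h_\theta(z)$ is continuous. So $\mu_\theta(z)$ is jointly measurable, and we can define

$$\hat\mu_m=\int_\Theta\mu_\theta\,e^{2\pi i\langle m,\theta\rangle}\,d\theta\ \in L^\infty(J_a).$$

By (4.1), $p_a^*\hat\mu_m=e^{2\pi i\langle m,\alpha\rangle}\hat\mu_m$. Since $\alpha\in\mathcal A$, we get $\hat\mu_m=0$ for all $m\ne0$. Hence $\mu_\theta=\hat\mu_0$ for almost every $\theta$. By (4.1) and continuity, $c$ is constant. ∎

We call $E$ *admissible* if it is a separable complex Fréchet space with the following properties: it is continuously embedded in $\mathcal C(\Theta,\mathbb C)$, it contains all trigonometric polynomials, and for each $c\in E$ the translates $\tau\mapsto c(\cdot+\tau)$ define a continuous map $\Theta\to E$.

**Lemma 4.3.** *Let $E$ be admissible, $U\subseteq E$ open and $c\in U$. There is $\kappa_0$ such that the following holds for every $\alpha$ with $U\subseteq\mathcal M_\alpha$ and all $\theta,\theta'\in\Theta$.*

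*(a) The map $\psi_{\theta'}\circ\psi_\theta^{-1}$ extends to a $\kappa_0$-quasiconformal homeomorphism of $\mathbb C$.*

*(b) If $0\in\operatorname{int}K_\theta$, then $0\in\operatorname{int}K_{\theta'}$.*

*Proof.* There is $\tau_0>0$, depending only on $c$ and $U$, such that for $|\tau|\le\tau_0$ the family

$$c_t=c+2t\,\big(c(\cdot+\tau)-c\big),\qquad t\in\mathbb D,$$

lies in $U$. The Böttcher map and the filled Julia set of $c_{1/2}$ at $\theta$ are those of $c$ at $\theta+\tau$. For $\theta'=\theta+\tau$, both claims therefore follow from Lemma 2.4, with dilatation $\kappa_{1/2}=3$. Any two points of $\Theta$ are joined by a bounded number of such steps. ∎

**Theorem 4.4.** *In the situation of Lemma 4.3, suppose that the filled Julia set over $\theta=0$ has empty interior. Then $(\alpha,c)$ has a $\kappa_0^3$-model.*

*Proof.* In this proof, the index $0$ refers to the fibre $\theta=0$. Let $H_\theta$ be the extension of $\psi_\theta\circ\psi_0^{-1}$, and let $g=H_\alpha^{-1}\circ f_0$. By (2.2), $g(\psi_0(u))=\psi_0(u^2)$. The identity

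$$g^n=H_{n\alpha}^{-1}\circ f^n_0$$

holds on the dense set $\mathbb C\setminus K_0$, and hence everywhere. So all iterates of $g$ are $\kappa_0$-quasiregular, and they are holomorphic outside $K_0$.

We straighten $g$ by the method of Sullivan and Tukia [Su1, Tu]. Let $\nu_n$ be the Beltrami coefficient of $g^n$. Let $d$ be the hyperbolic distance on $\mathbb D$, normalised so that $d(0,x)=\log\frac{1+|x|}{1-|x|}$. For almost every $z$ we have $d(0,\nu_n(z))\le\log\kappa_0$ for all $n$. Let $\nu(z)$ be the asymptotic centre of this sequence, that is, the unique minimiser of

$$x\mapsto\limsup_{n\to\infty} d(x,\nu_n(z)).$$

Then $\nu$ is measurable, vanishes outside $K_0$, and satisfies $d(0,\nu)\le2\log\kappa_0$. By the chain rule, $\nu_{n+1}(z)=T_z(\nu_n(g(z)))$, where $T_z$ is the isometry of $\mathbb D$ induced by $Dg(z)$. Asymptotic centres commute with isometries and are not affected by a shift of the index. Hence $\nu(z)=T_z(\nu(g(z)))$, which says that $\nu$ is $g$-invariant.

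Let $\phi=h^\nu$, which is $\kappa_0^2$-quasiconformal. Then $p=\phi\circ g\circ\phi^{-1}$ is holomorphic and proper of degree two, so it is a quadratic polynomial. The conformal map $\chi=\phi\circ\psi_0$ satisfies $\chi(u)=u+O(1/u)$ and $p(\chi(u))=\chi(u^2)$. It follows that $p=p_a$ for some $a\in M$, with $K_a=\phi(K_0)$ and $\psi_a=\chi$. Thus $a$ is thin, and $h_\theta=H_\theta\circ\phi^{-1}$ extends $\psi_\theta\circ\psi_a^{-1}$. ∎

## 5 Stability and hyperbolicity: Generic frequencies

**Theorem 5.1 (Fatou's conjecture, generic frequencies).** *Let $E$ be admissible. There is a residual set of $\alpha\in\Theta$ for which the interior of $\mathcal M_\alpha\cap E$ in $E$ consists exactly of the functions $c\in E$ such that $(\alpha,c)$ is hyperbolic.*

**Remarks 5.2.** (a) The spaces $\mathcal C^r$ with $r\in\mathbb N\cup\{\infty\}$ are admissible. So is the space of functions that are holomorphic on a strip $|\operatorname{Im}\theta|<1/n$ and continuous on its closure. Intersecting the residual sets over $n$ gives (F) for $\mathcal C^\omega$ with the inductive limit topology.

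(b) The critical orbits of a hyperbolic pair cannot accumulate on a strange attractor. By [AJ, Theorem 5.3], a compact invariant set of a minimally forced $\mathcal C^1$-map is the graph of a continuous finite-valued function if all ergodic measures on it have negative upper Lyapunov exponent. By (2.3), this applies to the limit set of $\Theta\times\{0\}$ whenever the rotation is minimal.

(c) The proof does not identify any particular frequency. For analytic forcing we do not know whether (F) holds for a prescribed irrational $\alpha$, or for almost every $\alpha$.

Theorem 4.4 does not place the model in the interior of $M$, which is what Lemma 4.2 requires. We obtain this information from rational frequencies.

**Lemma 5.3.** *Let $E$ be admissible and $\alpha\in\mathbb Q^k/\mathbb Z^k$. Suppose that $c$ is an interior point of $\mathcal M_\alpha\cap E$ and that $(\alpha,c)$ is not hyperbolic. Then all $K_\theta$ have empty interior, and every model of $(\alpha,c)$ lies in $\operatorname{int}M$.*

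*Proof.* Let $q$ be the order of $\alpha$, and let $U\subseteq\mathcal M_\alpha$ be a convex open neighbourhood of $c$ in $E$. Trigonometric polynomials take arbitrary values at $q$ distinct points. So for each $\theta$ the evaluation map

$$U\to\mathbb C^q,\qquad \tilde c\mapsto\big(\tilde c(\theta+j\alpha)\big)_{0\le j<q} \tag{5.1}$$

is open.

The set $K_\theta$ is the filled Julia set of the polynomial $f^q_\theta$, which belongs to the family

$$F_b=p_{b_{q-1}}\circ\dots\circ p_{b_0},\qquad b\in\mathbb C^q.$$

For $b$ in the image of (5.1), the Julia sets are connected and move holomorphically by means of the Böttcher maps. Any indifferent cycle of $f^q_\theta$ would therefore persist, with constant multiplier $\lambda$ [Mc, Theorem 4.2]. If $n$ is its period, the resultant of $F_b^n(z)-z$ and $(F_b^n)'(z)-\lambda$ would vanish on an open set, and hence for all $b$. This is false for $b=0$. So $f^q_\theta$ has no indifferent cycles. By Sullivan's theorem and the classification of periodic components, $\operatorname{int}K_\theta$ is a union of attracting basins.

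Suppose that some $K_\theta$ has interior. Then $\operatorname{int}K_\theta$ contains a critical point of $f^q_\theta$, so $0\in\operatorname{int}K_{\theta+j\alpha}$ for some $j$. By Lemma 4.3(b), $0\in\operatorname{int}K_{\theta'}$ for all $\theta'$. Thus for each $\theta'$ the orbit of $0$ under $f^q_{\theta'}$ converges to an attracting cycle. This gives (2.3) at $\theta'$, with constants that remain valid nearby. By compactness $(\alpha,c)$ is hyperbolic, contrary to our assumption.

Now let $a$ be a model of $(\alpha,c)$, and let

$$B=\{\mu\in L^\infty(J_a):\ (p_a^*)^q\mu=\mu\}=\bigoplus_{\eta^q=1}B_\eta(a).$$

Every $\tilde c\in U$ has $a$ as a model. By (4.1), its Beltrami coefficient $\mu$ at $\theta=0$ lies in the open unit ball of $B$, and

$$\tilde c\big(-(j+1)\alpha\big)=h^{(p_a^*)^j\mu}(a),\qquad0\le j<q .$$

The right-hand sides define a holomorphic map from the unit ball of $B$ to $\mathbb C^q$. Since (5.1) is open, the image has interior, so $\dim B\ge q$. By Lemma 3.2, each of the $q$ summands of $B$ must be non-zero. In particular $1\in\Sigma(a)$, and Lemma 3.4(a) applies. ∎

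*Proof of Theorem 5.1.* Hyperbolic functions are interior points by Lemma 2.3. For the converse, fix a countable base of $E$ consisting of non-empty convex open sets. For each member $U$ of this base, let

$$X_U=\{\alpha\in\Theta:\ U\subseteq\mathcal M_\alpha\text{ and no pair }(\alpha,c)\text{ with }c\in U\text{ is hyperbolic}\}.$$

This set is closed by Lemma 2.3. By Lemma 2.4(c), every frequency for which (F) fails lies in some $X_U$. So it suffices to show that $X_U$ has empty interior.

Suppose that $X_U$ contains a non-empty open set $I$. Fix a non-constant $c\in U$, and let $K(\alpha)$ be the filled Julia set of $(\alpha,c)$ over $\theta=0$. For each disc $D\subset\mathbb C$, the set

$$\{\alpha\in I:\ D\subseteq K(\alpha)\}$$

is closed in $I$ by (2.1). By Lemma 5.3 it contains no rational point, so it is nowhere dense. Using countably many discs, we see that $K(\alpha)$ has empty interior for all $\alpha$ in a residual subset $I'$ of $I$.

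Choose a rational $\alpha_*\in I$ and frequencies $\alpha_n\in I'\cap\mathcal A$ converging to it. By Theorem 4.4, each $(\alpha_n,c)$ has a $\kappa$-model $a_n$, with $\kappa$ independent of $n$. Lemma 4.2 shows that $a_n\in\partial M$. After passing to a subsequence, $a_n\to a\in\partial M$.

For each $\theta$, the maps $h_{n,\theta}$ associated with these models have a $\kappa$-quasiconformal limit point $h_\theta$, by (Q2). The continuity of the Böttcher maps gives $h_\theta\circ\psi_a=\psi_\theta$, where $\psi_\theta$ belongs to $(\alpha_*,c)$. In particular $h_0(K_a)=K(\alpha_*)$, so $a$ is thin by Lemma 5.3. Hence $a$ is a model of $(\alpha_*,c)$. Lemma 5.3 now gives $a\in\operatorname{int}M$, a contradiction. ∎

## 6 Stability and hyperbolicity: Low regularity

For real $r\ge0$, let $\mathcal C^r$ be the usual Hölder space. For $\alpha\notin\mathbb Q^k/\mathbb Z^k$, let

$$\delta_N=\min_{0<j<N}\operatorname{dist}(j\alpha,0)>0 .$$

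**Theorem 6.1 (Fatou's conjecture, low regularity).** *If $\limsup_{N\to\infty}N\delta_N^{\,r}=\infty$, then (F) holds for $E=\mathcal C^r$. This is the case for every $\alpha\notin\mathbb Q^k/\mathbb Z^k$ if $r<1$, and for almost every $\alpha$ if $r<k$.*

The proof relies on the principle that sublinear bounds for inhomogeneous linear equations on finite time intervals imply exponential estimates. Tikhomirov [Ti] used this principle in the context of shadowing.

*Proof.* Suppose that $\mathcal M_\alpha$ contains the $\mathcal C^r$-ball of radius $\rho$ around $c$, and fix $\theta$. For $v\in\mathcal C^r$, let $w_n$ be the derivative of $z_n(\theta)$ with respect to $c$ in the direction $v$. Cauchy's estimate gives $|w_n|\le2\|v\|_{\mathcal C^r}/\rho$. The chain rule gives

$$w_n-D_{l,n}w_l=\sum_{j=l+1}^nD_{j,n}\,v(\theta+(j-1)\alpha).$$

If $n-l\le N$, the points at which $v$ is evaluated are $\delta_N$-separated. Using disjoint bump functions, we can prescribe arbitrary values of modulus one at these points, with $\|v\|_{\mathcal C^r}=O(\delta_N^{-r})$. Hence

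$$\sum_{j=l+1}^n|D_{j,n}|\le R\,(1+|D_{l,n}|)\qquad\text{whenever }n-l\le N, \tag{6.1}$$

where $R=C\delta_N^{-r}$ and $C$ depends only on $k$, $r$ and $\rho$. By assumption, we can choose $N$ such that $N\ge6R$.

We claim that $S_n=\sum_{j=1}^n|D_{j,n}|\le2R$ for all $n$. For $n\le N$, this follows from (6.1) with $l=0$. For $n>N$, choose $l\in\{n-N,\dots,n-1\}$ with $|D_{l,n}|\le S_n/N$. By induction and (6.1),

$$S_n=|D_{l,n}|\,S_l+\sum_{j=l+1}^n|D_{j,n}|\le3R\,|D_{l,n}|+R\le\tfrac12S_n+R .$$

This proves the claim, and Lemma 2.2 shows that $(\alpha,c)$ is hyperbolic.

It remains to check the arithmetic condition. If $N$ runs through the continued fraction denominators of an irrational coordinate of $\alpha$, then $\delta_N\ge1/(2N)$. This covers $r<1$. By the Borel–Cantelli lemma, almost every $\alpha$ satisfies $\delta_N\ge C_\varepsilon N^{-1/k-\varepsilon}$ for all $\varepsilon>0$, with some $C_\varepsilon>0$. This covers $r<k$. ∎

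## 7 Application to polynomial skew products

Let $k=1$, and consider the polynomial maps of $\mathbb C^2$ given by

$$(t,z)\mapsto\big(e^{2\pi i\alpha}t,\ z^2+P(t)\big),\qquad\deg P\le N .$$

Over the unit circle they have the form (1.1), with $c(\theta)=P(e^{2\pi i\theta})$. Let $E_N\cong\mathbb C^{N+1}$ be the space of these forcing functions. It is not admissible, but the invariant fibre $t=0$ supplies a model directly.

**Theorem 7.1.** *Let $\alpha$ belong to the residual set $\mathcal A$ of full measure defined in (3.4). Then (F) holds for $E=E_N$, for every $N\ge1$.*

*Proof.* Let $P$ define an interior point $c$ of $\mathcal M_\alpha\cap E_N$. By Lemma 2.4(c), we may assume that $P$ is not constant. Let $Z_n(t)$ be the second coordinate of the $n$-th iterate of $(t,0)$. It is a polynomial in $t$.

For some $\rho>1$, the polynomial $P(\rho\,\cdot)$ still defines a point of $\mathcal M_\alpha$. So $|Z_n|\le2$ on $\{|t|=\rho\}$, and by the maximum principle also on $\{|t|\le\rho\}$. Hence the functions

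$$c_t(\theta)=P(\rho\,t\,e^{2\pi i\theta}),\qquad t\in\mathbb D,$$

form a holomorphic family in $\mathcal M_\alpha$. It contains both $c$ and the constant $a=P(0)$, so $a\in M$. The same argument applies to $P+b$ for all small constants $b$, and therefore $a\in\operatorname{int}M$.

If $a$ were thin, it would be a model of $c_0\equiv a$, and hence of $c$. This is excluded by Lemma 4.2. So $a$ is hyperbolic, and Lemma 2.4(c) shows that $(\alpha,c)$ is hyperbolic. ∎

The simplest instance is the two-parameter family $z^2+a+be^{2\pi i\theta}$. For almost every $\alpha$, its connectedness locus is a compact subset of $\mathbb C^2$ that meets the line $b=0$ in the Mandelbrot set and has only hyperbolic interior points.
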